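# High-dimensional logistic regression with missing data and unknown covariance: Bayes risk, Gaussian equivalence, and multiple imputation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Bayes risk of logistic regression when a constant fraction of the covariate entries is missing completely at random and the covariance is unknown. The covariates are Gaussian, with an arbitrary well-conditioned spectrum and a uniformly random eigenbasis. The sample size is proportional to the dimension, so the imputation model cannot be learned consistently. For all but countably many observation probabilities, we prove that missingness costs exactly as much as additive Gaussian noise of an explicit variance, and we give a formula for the risk. We also show that *(i)* multiple imputation without the labels attains this risk when the imputations are pooled through their mean and Gram matrix, and *(ii)* for i.i.d. covariates, the posterior overlap has the limit conjectured by Verchand and Montanari.

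## 1 Introduction

Imputation requires a model for the covariates, and in practice this model is fitted to the same incomplete data. When the sample size $n$ is proportional to the dimension $p$, even a Gaussian model cannot be fitted consistently. Its errors enter every imputed row and persist in the limit. This paper computes how well the coefficients of a logistic regression can still be estimated.

Verchand and Montanari (2024) analyzed ridge-regularized logistic regression after imputation for data matrices with i.i.d. entries, where no model needs fitting. They conjectured that missing entries then have the same Bayes error as Gaussian measurement noise. They left open this conjecture, the case of dependent covariates, and the role of multiple imputation. We address all three.

### 1.1 Problem set-up

**Assumption 1.** We have $n/p\to\delta\in(0,\infty)$ and $\Sigma=ODO^\top$, with $O$ Haar distributed on $SO(p)$. The matrix $D$ is deterministic and diagonal. Its entries lie in a fixed interval $[c_0,C_0]\subset(0,\infty)$, and their empirical distribution converges weakly to $\mu$. Given $\Sigma$, the rows of $X\in\mathbb R^{n\times p}$ are i.i.d. $\mathsf N(0,\Sigma)$. The coefficient vector $\theta_0\sim\mathsf N(0,I_p)$ is independent of $(\Sigma,X)$.

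Let $\rho(t)=\log(1+e^t)$. Given $(X,\theta_0)$, the labels $y_i\in\{\pm1\}$ are independent, with
$$\mathbb P(y_i=1\mid X,\theta_0)=\rho'(u_i),\qquad u=X\theta_0/\sqrt p .$$
The signal strength is $R^2=\int x\,\mu(dx)$. The statistician knows $D$ and the priors, but not $O$. If $\mathcal F$ is what is observed about $X$, the Bayes risk is
$$\mathcal R_n(\mathcal F)=\frac1p\,\mathbb E\big\|\theta_0-\mathbb E[\theta_0\mid\mathcal F,y]\big\|_2^2 .$$

#### 1.1.1 Missing data and error-in-variables models

**Missing completely at random (MCAR).** Each entry of $X$ is observed independently with probability $\alpha\in(0,1)$. We write $X^{\mathsf{obs}}$ for the mask together with the observed entries.

**Gaussian error-in-variables.** One observes $X^\tau=X+\sqrt\tau\,G$, where $G$ has independent standard Gaussian entries.

#### 1.1.2 Imputation methods

Single imputation replaces $X$ by $\mathbb E[X\mid X^{\mathsf{obs}}]$. For multiple imputation, draw $X^{(1)},\dots,X^{(L)}$ independently from the law of $X$ given $X^{\mathsf{obs}}$, without using the labels. Set
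$$\bar X=\frac1L\sum_{l=1}^L X^{(l)},\qquad B=\frac1{Lp}\sum_{l=1}^L(X^{(l)}-\bar X)(X^{(l)}-\bar X)^\top .$$
The *pooled estimator* $\widehat\theta_L$ is the posterior mean of $\theta$ in the log-concave working model
$$\theta\sim\mathsf N(0,I_p),\qquad u\mid\theta\sim\mathsf N(\bar X\theta/\sqrt p,\,B),\qquad \mathbb P(y_i=1\mid u)=\rho'(u_i).$$

### 1.2 A motivating example

Consider the error-in-variables model, and let $\mathbf A=\Sigma(\Sigma+\tau I)^{-1}$ and $\widehat A_j=\mathbb E[\mathbf A^j\mid X^\tau]$. The best imputation of $X$ is $X^\tau\widehat A_1$. Given $X^\tau$, the error this imputation makes in $u$ has covariance
$$\frac{\tau\operatorname{tr}\mathbf A}{p}\,I_n+\frac1p\,X^\tau(\widehat A_2-\widehat A_1^2)(X^\tau)^\top .$$
If $\Sigma$ is known, the second term vanishes, and imputation only adds uncorrelated noise to the linear predictors. If $\Sigma$ is unknown, the two terms are in general of the same order, and the second couples all the samples. With missing entries there is a further obstacle: the mask destroys the rotational invariance that makes $\widehat A_j$ computable.

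### 1.3 Contributions and paper outline

**The Bayes risk with unknown covariance.** Proposition 1 gives the risk in the error-in-variables model. Theorem 1, our main result, shows that the missing data model has the same risk at an explicit noise level.

**An optimal pooling rule.** Theorem 2 shows that $\widehat\theta_L$ attains the Bayes risk as $L\to\infty$.

**The i.i.d. conjecture.** Theorem 3 treats non-Gaussian i.i.d. covariates and general i.i.d. priors.

Section 2 states these results and Section 3 proves them. Section 4 discusses their limits. Four lemmas are proved in the appendices.

### 1.4 Related work

**Missing data.** The classical theory of multiple imputation keeps $p$ fixed (Rubin, 1987; Wang and Robins, 1998). In high dimensions, Loh and Wainwright (2012) and Risebrow and Berrett (2026) obtain rates for linear regression. Ray Choudhury et al. (2026) obtain minimax rates for logistic regression with an unknown bounded covariate distribution. These high-dimensional results do not determine the limiting risk when $n\asymp p$.

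**Exact asymptotics.** Barbier et al. (2019) computed the Bayes error of generalized linear models with independent design entries. For rotationally invariant designs there is a replica prediction (Takahashi and Kabashima, 2022; see also Zhang et al., 2026), and our system (4) has that form. We use the eigenvector overlaps of Ledoit and Péché (2011). Optimal denoising of rectangular invariant matrices is studied by Troiani et al. (2022) and Pourkamali and Macris (2024), and its relation to matrix sensing by Xu et al. (2025).

**Techniques.** Our interpolations draw on Reeves and Pfister (2019), Barbier and Macris (2019) and Mourrat (2021). We also borrow pinning (Montanari, 2008), the rotation of independent copies (Geng and Nair, 2014), the use of symmetry with sharp thresholds (Kudekar et al., 2017), Stein kernels (Ledoux et al., 2015) and Wasserstein continuity of entropy (Polyanskiy and Wu, 2016).

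### 1.5 Notation

Observing $z$ *at SNR $t$* means observing $\sqrt t\,z+g$, with fresh standard Gaussian noise $g$. An observation is a *degradation* of another if it can be simulated from it. We write $\operatorname{mmse}$ for the minimum mean squared error and $W_2$ for the quadratic Wasserstein distance. Constants $C$ do not depend on $n$.

We use the I-MMSE identities (Guo et al., 2005): as functions of the SNR, $I'=\frac12\operatorname{mmse}$ and $\operatorname{mmse}'=-\mathbb E\|\operatorname{Cov}\|_F^2$, where $\operatorname{Cov}$ is the posterior covariance. We also use the Poincaré, log-Sobolev, Talagrand transport and Brascamp–Lieb inequalities (Bakry et al., 2014).

The operator norms of $X/\sqrt p$ and of the similar matrices below have bounded moments, and they exceed a constant with exponentially small probability. By the inequalities of Jensen and Markov, the same holds for their conditional expectations. All other quantities have moments polynomial in $n$. The exceptional events therefore contribute $o(1)$, and we treat these norms as bounded.

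## 2 Main results

### 2.1 Logistic regression with error-in-variables

Fix $\tau>0$. Let $(\lambda_i,w_i)$ be the eigenpairs of $(X^\tau)^\top X^\tau/n$, and let $(D_{jj},o_j)$ be those of $\Sigma$. Consider the measure with mass $\langle w_i,o_j\rangle^2/p$ at $(\lambda_i,D_{jj})$. By Ledoit and Péché (2011, Theorems 1.2 and 1.3), it converges weakly, almost surely, to the law of a pair $(\Lambda,S)$. For bounded continuous $g$ and $\operatorname{Im}\zeta>0$, this law satisfies
$$\mathbb E\frac{g(S)}{\Lambda-\zeta}=\int\frac{g(x)\,\mu(dx)}{(x+\tau)\big(1-\delta^{-1}-\delta^{-1}\zeta\,\mathbb E(\Lambda-\zeta)^{-1}\big)-\zeta}.$$
The case $g=1$ is the Marchenko–Pastur equation.

**Definition 1.** Let $A=S/(S+\tau)$, $a_j=\mathbb E[A^j\mid\Lambda]$ and $\kappa=\tau\,\mathbb EA$. Define
$$m(\tau)=\kappa+\mathbb E[\Lambda(a_2-a_1^2)],\tag{1}$$
$$m_{\mathsf{lin}}(s)=\frac{\kappa}{1+s\kappa}+\mathbb E\frac{\Lambda a_2}{(1+s\kappa)(1+s\kappa+s\delta\Lambda a_2)}.\tag{2}$$
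For $v\in[0,R^2]$, let $U=\sqrt{R^2-v}\,Z_1+\sqrt v\,Z_2$ with $Z_1,Z_2$ independent standard Gaussians. Draw a label $y$ with $\mathbb P(y=1\mid Z_1,Z_2)=\rho'(U)$, and set
$$m_{\mathsf{log}}(v)=\operatorname{mmse}(U\mid Z_1,y).\tag{3}$$

**Proposition 1.** *Under Assumption 1, for each $\tau>0$ the system*
$$m_{\mathsf{lin}}(s)=\frac{v}{1+sv}=m_{\mathsf{log}}(v)\tag{4}$$
*has a unique solution $(s_\star,v_\star)\in[0,\infty)\times(0,R^2]$, and*
$$\mathcal R_n(X^\tau)\longrightarrow\mathcal E(\tau):=1-\mathbb E\frac{s_\star\delta\Lambda a_1^2}{1+s_\star\kappa+s_\star\delta\Lambda a_2}.\tag{5}$$

### 2.2 The Bayes risk with missing data

The function $m(\tau)$ is the optimal error per entry in denoising $X^\tau$ (Lemma 1). Define
$$\varphi(\tau)=\int_\tau^\infty\frac{m(x)}{x^2}\,dx+\alpha\log\tau .$$
Since $m(\tau)\ge c_0\tau/(c_0+\tau)$, this potential diverges at $0$ and at $\infty$. Its minimizers solve $m(\tau)=\alpha\tau$. Its minimum value is concave in $\alpha$, and the logarithm of any minimizer is a supergradient. Hence the minimizer is unique for all but countably many $\alpha$.

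**Theorem 1.** *Under Assumption 1, suppose that $\varphi$ has a unique minimizer $\tau_\star$. Then*
$$\lim_{n\to\infty}\mathcal R_n(X^{\mathsf{obs}})=\lim_{n\to\infty}\mathcal R_n(X^{\tau_\star})=\mathcal E(\tau_\star).$$

If $\Sigma=R^2I$, the minimizer is unique for every $\alpha$ and equals $R^2(1-\alpha)/\alpha$. Then $\alpha X^{\tau_\star}$ is the error-in-variables matrix in the conjecture of Verchand and Montanari. For general $\mu$, comparison with linear denoising gives $\tau_\star\le R^2(1-\alpha)/\alpha$. The second term of (1) is the price of not knowing $\Sigma$.

### 2.3 Multiple imputation

**Theorem 2.** *Under the assumptions of Theorem 1,*
$$\lim_{L\to\infty}\limsup_{n\to\infty}\Big|\frac1p\,\mathbb E\|\widehat\theta_L-\theta_0\|_2^2-\mathcal E(\tau_\star)\Big|=0 .$$

The imputer therefore does not need the labels, and the number of imputations need not grow with $n$ to reach a given accuracy. It suffices to pass the analyst the mean imputation $\bar X$ and the $n\times n$ between-imputation covariance $B$.

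### 2.4 Covariates with independent entries

In this subsection Assumption 1 is replaced by the following. The entries of $X$ are i.i.d., centered, of variance one and sub-Gaussian. The entries of $\theta_0$ are i.i.d. and sub-Gaussian with second moment $R^2$, independent of $X$. Also $n/p\to\delta$.

Let $z_i$ be the $i$th zero-imputed row, and let $\mathsf P$ be the law of $(\theta_0,X^{\mathsf{obs}},y)$. Let $\mathsf Q$ be the law obtained by instead drawing the labels with
$$\mathsf Q(y_i=1\mid\theta_0,X^{\mathsf{obs}})=\mathbb E_{Z_1}\rho'\big(\langle z_i,\theta_0\rangle/\sqrt p+R\sqrt{1-\alpha}\,Z_1\big).$$

**Theorem 3.** *For large $n$, $\operatorname{KL}(\mathsf P\|\mathsf Q)\le C$. In each model, let $\theta$ be a draw from that model's posterior. If $\langle\theta,\theta_0\rangle/p$, or its absolute value, converges in probability to a constant under $\mathsf Q$, then it has the same limit under $\mathsf P$. In the first case the two Bayes risks also have the same limit.*

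The model $\mathsf Q$ is a generalized linear model whose design $(z_{ij}/\sqrt\alpha)$ has i.i.d. standardized entries. For such models, with a nondegenerate prior, Barbier et al. (2019) prove that $|\langle\theta,\theta_0\rangle|/p\to q_\star$ in probability whenever their replica-symmetric potential has a unique optimizer $q_\star$. This holds for almost every $\delta$. Theorem 3 carries the limit over to missing data, as conjectured.

## 3 Proofs

The main difficulty is a difference of scales. The covariate data carry order $n^2$ nats, while the labels carry order $n$. We first show that the regression depends on the covariate data only through two conditional moments, and that $o(n^2)$ further nats do not change these moments. We may then attach many independent regression tasks, which makes the regression visible at the scale of the covariates. One interpolation replaces missing entries by Gaussian noise. A second replaces the labels by Gaussian responses.

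### 3.1 Preliminaries

By *covariate data* we mean any $\mathcal F$ such that $\theta_0$ and the label noise are independent of $(X,\mathcal F)$. Let $\mathcal F(\alpha,t_0,t_1)$ consist of a Bernoulli($\alpha$) mask $M$ and of each entry $X_{ij}$ observed at SNR $t_{M_{ij}}$. Thus $X^\tau$ is equivalent to $\mathcal F(0,1/\tau,1/\tau)$. We write $\mathcal M_{\alpha,c}=\mathcal F(\alpha,0,1/c)$ for missing data whose observed entries have noise variance $c$.

Given $X$, the vector $\xi=(\theta_0,u)$ is centered Gaussian with covariance
$$\Gamma(X)=\begin{pmatrix}I_p&X^\top/\sqrt p\\ X/\sqrt p&XX^\top/p\end{pmatrix}.$$
Put $\Gamma_{\mathcal F}=\mathbb E[\Gamma(X)\mid\mathcal F]$. For $s,r\in[0,1]$, let $H=\operatorname{diag}(\sqrt r\,I_p,\sqrt s\,I_n)$ and
$$\mathcal L_n(\mathcal F;s,r)=\frac1{2n}\,\mathbb E\log\det(I+H\Gamma_{\mathcal F}H).$$

**Lemma 1.** *For $\tau>0$, we have $(np)^{-1}\operatorname{mmse}(X\mid X^\tau)\to m(\tau)$, and $\mathcal L_n(X^\tau;s,r)$ converges to*
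$$\mathcal L_\tau(s,r)=\frac{\log(1+r)}{2\delta}+\frac{\log(1+s\kappa)}2+\frac1{2\delta}\,\mathbb E\log\Big(1+\frac{s\delta\Lambda\big(a_2-\frac r{1+r}a_1^2\big)}{1+s\kappa}\Big).$$
*Both limits are continuous in $\tau$.*

Differentiation gives $2\partial_s\mathcal L_\tau(s,0)=m_{\mathsf{lin}}(s)$ and $2\delta\,\partial_r\mathcal L_\tau(s_\star,0)=\mathcal E(\tau)$.

Let $\mathcal O=\mathcal O(\beta,s,r)$ consist of $H\xi+g$ and of a random subset of the labels, each included independently with probability $\beta$. For a law $P$ of $\xi$, write $\mathcal I(P;\beta,s,r)=I(\xi;\mathcal O)/n$. Write $\mathcal R(P)$ for the normalized Bayes risk of estimating $\theta_0$ from $y$.

**Lemma 2.**

*(a) For any coupled $\xi,\xi'$ in any dimension $d$, and bounded SNRs,*
$$|I(\xi;\mathcal O)-I(\xi';\mathcal O')|\le C\|\xi-\xi'\|_{L^2}\big(\sqrt d+\|\xi\|_{L^2}+\|\xi'\|_{L^2}\big).$$

*(b) Let $Q$ be a centered Gaussian law whose covariance has bounded operator norm. The first two derivatives of $\mathcal I(Q)$ in $(s,r)$ are bounded, and $\partial_s\mathcal I(Q)\ge\mathbb E_Q\|u\|^2/(Cn)$.*

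*(c) If also $W_2^2(P,Q)\le\eta n$ with $\eta\le C$, then $\mathcal R(P)$ is within $C\eta^{1/4}$ of $\mathcal R(Q)$. So is the risk under $P$ of the posterior mean computed under $Q$.*

**Definition 2.** A sequence of covariate data $\mathcal F$ is *stable* if $\mathbb E\|\Gamma_{\mathcal F,\mathcal W}-\Gamma_{\mathcal F}\|_F^2=o(n)$ for every sequence $\mathcal W$ with $I(X;\mathcal W\mid\mathcal F)=o(np)$.

Let $\mathcal N_\eta$ be a fresh observation of $X$ in which each entry is seen with probability $\eta$, at SNR $\eta$.

**Lemma 3.**

*(a) If $\mathcal F\subset\mathcal G$, then $\mathcal L_n(\mathcal G;s,r)\le\mathcal L_n(\mathcal F;s,r)$ and*
$$\tfrac1n\mathbb E\|\Gamma_{\mathcal G}-\Gamma_{\mathcal F}\|_F^2\le C\big[\mathcal L_n(\mathcal F;1,1)-\mathcal L_n(\mathcal G;1,1)\big]+o(1).$$

*(b) If $\lim_{\eta\downarrow0}\limsup_n[\mathcal L_n(\mathcal F;1,1)-\mathcal L_n(\mathcal F,\mathcal N_\eta;1,1)]=0$, then $\mathcal F$ is stable.*

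*(c) If $\mathcal F$ is stable, $(\mathcal F,\mathcal W)$ is covariate data and $I(X;\mathcal W\mid\mathcal F)=o(np)$, then*
$$\mathbb E\,W_2^2\big(\operatorname{Law}(\xi\mid\mathcal F,\mathcal W),\,\mathsf N(0,\Gamma_{\mathcal F})\big)=o(n).$$

The next lemma drives both interpolations. Let $\Theta\in\mathbb R^{p\times K}$ have i.i.d. standard Gaussian entries. We call its columns *tasks*. Observe $\mathcal F(\alpha,t_0,t_1)$, the entries of $X\Theta/\sqrt p$ at SNR $s$, and the entries of $\Theta$ at SNR $r$. Consider two cases.

- *(i)* $K=\lfloor\varepsilon p\rfloor$ for a fixed $\varepsilon\in(0,1]$. The target is $z=X_{11}$, and $M_{11}$ is set to $0$.
- *(ii)* $K=1$ and $\Theta=\theta_0$. The target is $z=u_1$, and each label $y_i$ with $i\ge2$ is observed with probability $\beta$.

A *perturbation* multiplies all SNRs by $\lambda_n\ge1$, with $\lambda_n\to1$. It increases $\alpha$, and in case (ii) also $\beta$, by $o(1)$. Finally, it appends $O(\log^4n)$ new rows $(x,\Theta^\top x/\sqrt p)$ with $x\sim\mathsf N(0,\Sigma)$, observed in all coordinates at a constant multiple of SNR $\lambda_n$.

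**Lemma 4.** *Equip the parameters with a probability measure of compact support in $\{\alpha<1,\ \beta<1,\ t_0\le t_1\}$. There is a deterministic perturbation for which the perturbed data $\mathcal D$ and the number $w_n=\operatorname{mmse}(z\mid\mathcal D)$ satisfy*
$$\mathbb E\,W_2^2\big(\operatorname{Law}(z\mid\mathcal D),\ \mathsf N(\mathbb E[z\mid\mathcal D],w_n)\big)\to0\quad\text{in measure.}$$

To state the two interpolation results, define for $c>0$
$$\varphi_{\alpha,c}(\tau)=\int_{c+\tau}^\infty\frac{m(x)}{x^2}\,dx+\log(1+c/\tau)+\alpha\log\tau .$$
Let $Y=X+\sqrt c\,G$. By Lemma 1 and I-MMSE, with $G'$ an independent copy of $G$,
$$\varphi_{\alpha,c}(\tau)=\lim_n\frac2{np}I(Y;Y+\sqrt\tau\,G')+\alpha\log\tau .\tag{6}$$

**Proposition 2.** *Let $\tau^-\le\tau^+$ be the smallest and largest minimizers of $\varphi_{\alpha,c}$. Along any subsequence on which $\mathcal M_{\alpha,c}$ is stable, for all $s,r\in[0,1]$,*
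$$\mathcal L_{c+\tau^-}\le\liminf\mathcal L_n(\mathcal M_{\alpha,c})\le\limsup\mathcal L_n(\mathcal M_{\alpha,c})\le\mathcal L_{c+\tau^+}.$$

**Proposition 3.** *Let $\alpha<1$ and $t_0\le t_1$. Suppose that $\mathcal F=\mathcal F(\alpha,t_0,t_1)$ is stable and that $\mathcal L_n(\mathcal F)\to\mathcal L_\tau$ on $[0,1]^2$. Then (4) has a unique solution and $\mathcal R_n(\mathcal F)\to\mathcal E(\tau)$.*

### 3.2 Proofs of Proposition 1 and Theorems 1 and 2

**Step 1: Error-in-variables.** The pair $(X^\tau,\mathcal N_\eta)$ is a degradation of $X^{\tau'}$, where $1/\tau'=1/\tau+\eta$. By Lemmas 1 and 3(a,b), $X^\tau$ is stable. Proposition 3 now gives Proposition 1.

**Step 2: Missing data with noise.** Fix $c<1/2$, and suppose that $\varphi_{\alpha,c}$ has a unique minimizer $\tau_\star$. We claim that $\mathcal M_{\alpha,c}$ is stable and that $\mathcal L_n(\mathcal M_{\alpha,c})\to\mathcal L_{c+\tau_\star}$.

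For small $|h|$, put $\mathcal F_h=\mathcal M_{\alpha+h,c-h}$. The pair $(\mathcal F_h,\mathcal N_\eta)$ is a degradation of $\mathcal F_{h+\eta}$. By Helly's theorem, any subsequence has a further subsequence on which the monotone functions $h\mapsto\mathcal L_n(\mathcal F_h;1,1)$ converge pointwise. By Lemma 3(b), $\mathcal F_h$ is stable at each continuity point of the limit.

Apply Proposition 2 at continuity points $h\uparrow0$ and $h\downarrow0$. The minimizers of $\varphi_{\alpha+h,c-h}$ tend to $\tau_\star$, because these functions are jointly continuous and uniformly coercive. Monotonicity in $h$ and continuity of $\mathcal L_\tau$ then give $\mathcal L_n(\mathcal F_0)\to\mathcal L_{c+\tau_\star}$. They also show that $0$ is a continuity point, so $\mathcal F_0$ is stable. The initial subsequence was arbitrary, which proves the claim.

**Step 3: Removing the noise.** Fix $c<\min(c_0,1/2)$. Write $X=X^\circ+\sqrt c\,G$, where $X^\circ$ satisfies Assumption 1 with spectrum $D-cI$. Relative to $X^\circ$, the data $X^{\mathsf{obs}}$ are $\mathcal M_{\alpha,c}$, and $X^{\tau_\star}$ has noise variance $c+\tau_\star$. By (6), the potential $\varphi_{\alpha,c}$ of $X^\circ$ equals $\varphi$.

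Steps 1 and 2 and Proposition 3 show that, for labels generated from $X^\circ$, the Bayes risks given $X^{\mathsf{obs}}$ and given $X^{\tau_\star}$ have the same limit.

Let $\mathcal F$ be either of these data sets. Let $\xi^\circ$ and $\Gamma^\circ_{\mathcal F}$ be defined from $X^\circ$. Since $\mathbb E\|\xi-\xi^\circ\|^2=cn$, Lemma 3(c) gives
$$\mathbb E\,W_2^2\big(\operatorname{Law}(\xi\mid\mathcal F),\mathsf N(0,\Gamma^\circ_{\mathcal F})\big)\le2cn+o(n).\tag{7}$$
By Lemma 2(c), replacing $X^\circ$ by $X$ in the labels changes each risk by at most $Cc^{1/4}+o(1)$, with $C$ independent of $c$. Letting $c\downarrow0$ and using Proposition 1 proves Theorem 1.

**Step 4: Multiple imputation.** The Powers–Størmer inequality gives, for covariances of size $n+p$,
$$W_2^2\big(\mathsf N(0,\Gamma_1),\mathsf N(0,\Gamma_2)\big)\le\|\Gamma_1^{1/2}-\Gamma_2^{1/2}\|_F^2\le\sqrt{n+p}\,\|\Gamma_1-\Gamma_2\|_F .$$
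Take $\mathcal F=X^{\mathsf{obs}}$. We have $\mathbb E\|\Gamma^\circ_{\mathcal F}-\Gamma_{\mathcal F}\|_F^2\le Ccn$. Letting $c\downarrow0$ in (7) shows that $\operatorname{Law}(\xi\mid\mathcal F)$ is within $o(n)$ of $\mathsf N(0,\Gamma_{\mathcal F})$ in expected $W_2^2$.

In the working model, $(\theta,u)$ has covariance $\bar\Gamma=L^{-1}\sum_l\Gamma(X^{(l)})$, and $\mathbb E\|\bar\Gamma-\Gamma_{\mathcal F}\|_F^2\le Cn/L$. The imputations are independent of $\xi$ given $\mathcal F$. By Lemma 2(c), the risk of $\widehat\theta_L$ exceeds the Bayes risk by at most $CL^{-1/8}+o(1)$. This proves Theorem 2. ∎

### 3.3 Proof of Proposition 2

The proof uses the stability of $X^\tau$ from Step 1 above, which does not depend on this proposition.

**Step 1: An approximate Hamilton–Jacobi equation.** Let $Y=X+\sqrt c\,G$. For $a\in[0,\alpha]$ and $t\ge0$, observe each entry of $Y$ exactly with probability $a$, and otherwise at SNR $t$. In terms of $X$, this is $\mathcal F(a,t_0,t_1)$ with $t_0=t/(1+ct)$ and $t_1=1/c$. Observe also the $K=\lfloor\varepsilon p\rfloor$ tasks of case (i).

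Take the differential entropy of these observations given the mask, subtract $\frac12\log(2\pi e)$ per coordinate, and divide by $np$. Call the result $\Phi^K(a,t)$.

Apply the perturbation of Lemma 4 for the uniform measure on a rectangle $[0,\alpha]\times[0,t_{\max}]$, and condition on the appended rows. This replaces $(c,t,s,r)$ by $(c/\lambda_n,\lambda_nt,\lambda_ns,\lambda_nr)$ and shifts $a$ by $o(1)$. It changes $\Phi^K$ by $o(1)$, locally uniformly. Until (9) we work in the perturbed model, with its actual parameters as coordinates.

Let $\mathcal D$ be the data with $M_{11}=0$, and let $w_Y=\operatorname{mmse}(Y_{11}\mid\mathcal D)$. Exchangeability and the chain rule give
$$2\partial_t\Phi^K=(1-a)w_Y,\qquad \partial_a\Phi^K=h(Y_{11}\mid\mathcal D)-\tfrac12\log(2\pi e)=\tfrac12\log w_Y-e_n(a,t),$$
where the last equality defines $e_n\ge0$.

Given $X_{11}$ and $\mathcal D$, the entry $Y_{11}$ is Gaussian with variance $c/(1+ct)$. Its mean is $X_{11}/(1+ct)$ plus a $\mathcal D$-measurable term. With $\gamma=t_1-t_0$ and $w_n=\operatorname{mmse}(X_{11}\mid\mathcal D)$, it follows that
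$$w_Y=\frac{c(1+\gamma w_n)}{1+ct},\qquad e_n=\tfrac12\log(1+\gamma w_n)-I(X_{11};\sqrt\gamma\,X_{11}+g\mid\mathcal D).$$
So $e_n$ is bounded, and Lemmas 4 and 2(a) give $\iint e_n\to0$ over the rectangle.

Put $\Psi=\Phi^K+\frac12\int_0^a\log(1-x)\,dx$ and $b=1/(2\partial_t\Psi)$. Then $\partial_a\Psi=-\frac12\log b-e_n$. The function $b$ is nondecreasing in $t$ and satisfies $1/C\le b\le C(1+t)$.

**Step 2: Solving the equation.** Along a path $t(a)$ with speed $\nu=-t'(a)>0$,
$$\frac{d\Psi}{da}=-\frac12\log b-\frac{\nu}{2b}-e_n\le-\frac12(\log\nu+1)-e_n,\tag{8}$$
with equality if $\nu=b$. The straight line from $(0,t)$ to $(\alpha,0)$ gives
$$\Psi(\alpha,0)\le\Psi(0,t)-\tfrac\alpha2\big(\log(t/\alpha)+1\big).$$

For the lower bound, solve $t'=-b(a,t)$ backwards from $t(\alpha)=x\in[0,\eta]$, where $\eta\le1$. Since $b\le C(1+t)$, the path stays below a fixed $t_{\max}$. Equality in (8) and Jensen's inequality give
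$$\Psi(\alpha,x)\ge\Psi(0,t(0))-\tfrac\alpha2\big(\log(t(0)/\alpha)+1\big)-\int_0^\alpha e_n(a,t(a))\,da .$$
The map $x\mapsto t(a)$ has derivative at least one, because $b$ is nondecreasing in $t$. The average of the last integral over $x\in[0,\eta]$ is therefore at most $\eta^{-1}\iint e_n$. Also $\Psi(\alpha,x)\le\Psi(\alpha,0)+C\eta$.

Let $n\to\infty$ and then $\eta\downarrow0$. For a constant $C_\alpha$ depending only on $\alpha$,
$$\Phi^K(\alpha,0)=\inf_{t>0}\Big\{\Phi^K(0,t)-\frac\alpha2\log t\Big\}+C_\alpha+o(1).\tag{9}$$
The infimum is attained in a fixed compact subset of $(0,\infty)$, since $\Phi^K(0,t)\ge\frac12\log(1+ct)$. Hence (9) also holds without the perturbation. Taking $s=r=0$ shows that it holds for $K=0$ as well.

**Step 3: Extracting one task.** By a diagonal argument, choose $K=o(p)$ so that the errors in (9), both for this $K$ and for $K=0$, are $o(K/p)$. Write $\Phi^K=\Phi^0+(K/p)T_n$, and let $\xi_k$ be the vector $\xi$ of task $k$. By the chain rule,
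$$T_n=\frac1{nK}\sum_{k=1}^K I\big(\xi_k;H\xi_k+g_k\mid\text{covariate data, observations of earlier tasks}\big).$$
The earlier tasks carry $O(nK)=o(np)$ nats about $X$. Lemmas 3(c), 2(a) and 1 therefore give
$$T_n(\alpha,0)=\mathcal L_n(\mathcal M_{\alpha,c})+o(1),\qquad T_n(0,1/\tau)\to\mathcal L_{c+\tau}\quad\text{for fixed }\tau.$$

Let $t_n$ and $t_n'$ attain the infima in (9) for $0$ and $K$ tasks, respectively. Subtracting the two identities gives
$$T_n(0,t_n')-o(1)\le T_n(\alpha,0)\le T_n(0,t_n)+o(1).$$
By (6), both objectives converge locally uniformly to $\frac12\varphi_{\alpha,c}(1/t)$. All limit points of $1/t_n$ and $1/t_n'$ thus lie in $[\tau^-,\tau^+]$. Since $T_n(0,t)$ is nonincreasing in $t$ and $\mathcal L_\tau$ is continuous in $\tau$, the proposition follows. ∎

### 3.4 Proof of Proposition 3

**Step 1: A regular limit.** By Lemmas 3(c) and 2(a), $I(\xi;\mathcal O\mid\mathcal F)/n$ is uniformly within $o(1)$ of $\mathbb E\,\mathcal I(\mathsf N(0,\Gamma_{\mathcal F});\beta,s,r)$. The latter is $(\log2)$-Lipschitz in $\beta$, and Lemma 2(b) bounds its first two derivatives in $(s,r)$.

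Any subsequence therefore has a further subsequence on which it converges uniformly on $[0,1]^3$, together with its $(s,r)$-gradient. Call the limit $\mathcal I$. Its $(s,r)$-gradient is continuous and is Lipschitz in $(s,r)$. Moreover $q:=2\partial_s\mathcal I\ge1/C$ and $\mathcal I(0,\cdot,\cdot)=\mathcal L_\tau$. By Lemma 2(c) and I-MMSE,
$$\mathcal R_n(\mathcal F)\to2\delta\,\partial_r\mathcal I(1,0,0).\tag{10}$$

**Step 2: Its equation.** In the notation of (3), let $J(v)=I(U;y\mid Z_1)$. The variable $Z_1$ is equivalent to an observation of $U$ at SNR $1/v-1/R^2$. By I-MMSE, $m_{\mathsf{log}}$ is strictly increasing and
$$J'(v)=\frac{v-m_{\mathsf{log}}(v)}{2v^2}.$$
Both functions are smooth on $(0,R^2]$. Since $\rho''\le1/4$, the Cramér–Rao bound gives $0<1/m_{\mathsf{log}}(v)-1/v\le1/4$.

Fix $\beta_0<1$. Apply Lemma 4(ii) with $(\beta,s,r)$ uniform on $[0,\beta_0]\times[0,1]^2$. The perturbation adds $o(np)$ nats of covariate data, and its appended responses carry $o(n)$ nats. By Lemmas 3(c) and 2(a), the perturbed mutual information $\widetilde{\mathcal I}_n$ also converges to $\mathcal I$. By exchangeability,
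$$\partial_\beta\widetilde{\mathcal I}_n=I(u_1;y_1\mid\mathcal D),\qquad 2\partial_s\widetilde{\mathcal I}_n=(1-\beta)w_n+\beta\operatorname{mmse}(u_1\mid\mathcal D,y_1).$$

The variable $u_1$ is asymptotically $\mathsf N(0,R^2)$. By Lemma 4 and characteristic functions, $\mathbb E[u_1\mid\mathcal D]$ is asymptotically $\mathsf N(0,R^2-w_n)$. The two derivatives therefore equal $J(w_n)$ and $(1-\beta)w_n+\beta m_{\mathsf{log}}(w_n)$, up to errors that vanish in measure. Concavity in $s$ gives $2\partial_s\widetilde{\mathcal I}_n\to q$ in the interior.

Define $w(\beta,q)$ and $F$ by
$$(1-\beta)w+\beta m_{\mathsf{log}}(w)=q,\qquad F(\beta,q)=J(w(\beta,q)).\tag{11}$$
These are smooth for $\beta<1$. We obtain $\partial_\beta\mathcal I=F(\beta,q)$ almost everywhere. By continuity, the integrated form of this equation holds everywhere on $\{\beta<1\}$.

**Step 3: Characteristics.** It follows that $f=\partial_s\mathcal I$ and $f=\partial_r\mathcal I$ are locally Lipschitz on $\{\beta<1\}$. They solve
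$$\partial_\beta f=2\,\partial_qF(\beta,q)\,\partial_sf,$$
whose coefficient is locally Lipschitz. Both are therefore constant along the curves $s'(\beta)=-2\partial_qF$.

On such a curve, differentiating (11) at constant $q$ gives $2\partial_qF=w'/w^2$. Since $w=q$ at $\beta=0$,
$$s(\beta)=s(0)+1/w(\beta,q)-1/q .\tag{12}$$

Set $r=0$ and follow the curve backwards from $(\beta_0,0)$. Since $q\ge m_{\mathsf{log}}(w)$, it stays in $0\le s\le1/4$. It reaches $\beta=0$ at $s(0)=1/q-1/w(\beta_0,q)$, and there $q=m_{\mathsf{lin}}(s(0))$. Letting $\beta_0\uparrow1$ produces a solution $(s_\star,v_\star)$ of (4) with
$$\partial_r\mathcal I(1,0,0)=\partial_r\mathcal L_\tau(s_\star,0).$$

Conversely, let $(s,v)$ solve (4), so that $s\le1/4$. On the curve starting from $(0,s)$ we have $q=m_{\mathsf{log}}(v)$, $w(\beta,q)<v$ and $w(\beta,q)\to v$ as $\beta\uparrow1$. By (12), the curve stays in the domain and ends at $(1,0)$. Hence $m_{\mathsf{lin}}(s)=m_{\mathsf{log}}(v)=q(1,0,0)$, and strict monotonicity determines $(s,v)$.

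The solution is thus unique. By (10), every subsequential limit of the risk equals $\mathcal E(\tau)$. ∎

### 3.5 Proof of Theorem 3

Condition on $\theta_0$ and on the observed part of row $i$. Put $x=\langle z_i,\theta_0\rangle/\sqrt p$ and $\sigma_i^2=p^{-1}\sum_{j\text{ missing}}\theta_{0j}^2$. Let $P_i$ and $Q_i$ be the conditional probabilities of $y_i=1$ in the two models.

For $k=3,4$, we have $|\rho^{(k)}(x+t)|\le C\rho''(x)e^{|t|}$. Replace the missing entries by Gaussians one at a time, using a third-order Taylor expansion. Then change the total variance from $\sigma_i^2$ to $(1-\alpha)R^2$. Sub-Gaussianity gives
$$|P_i-Q_i|\le C\rho''(x)\,e^{C\|\theta_0\|^2/p}\Big(p^{-3/2}\sum_j|\theta_{0j}|^3+|\sigma_i^2-(1-\alpha)R^2|\Big).$$
Also $Q_i(1-Q_i)\ge\rho''(x)/C$.

The bracket has fourth moment $O(p^{-2})$, and each moment of the exponential factor is bounded for large $p$. Bounding KL by $\chi^2$ and applying Cauchy–Schwarz shows that each row contributes $O(1/p)$. Hence $\operatorname{KL}(\mathsf P\|\mathsf Q)\le C$.

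By the chain rule, the expected divergence between the two posteriors is also at most $C$. The joint laws that include $\theta$ thus have divergence at most $2C$. For any event $E$,
$$\mathsf P(E)\le\frac{2C+\log2}{\log(1/\mathsf Q(E))},$$
so convergence in probability transfers. Finally, the Bayes risk equals $R^2-\mathbb E\langle\theta,\theta_0\rangle/p$, and the overlap is bounded in $L^2$. ∎

## 4 Discussion

With unknown covariance, MCAR data cost as much as Gaussian noise of variance $\tau_\star$. The regression needs only two imputed objects: the data matrix and its Gram matrix.

Several questions remain. Theorem 1 averages over the eigenbasis and the coefficients, so it does not identify a minimax risk. It concerns estimation error, and we have not derived the misclassification error. We have not determined whether the exceptional set of $\alpha$ is empty. Theorem 2 assumes access to the imputation posterior, for which we give no efficient sampler. Finally, observation probabilities that vary across features, and mechanisms other than MCAR, are not covered.

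## Appendix A. The error-in-variables model: proof of Lemma 1

Use the notation of Section 1.2, and put $\kappa_n=\tau\operatorname{tr}\mathbf A/p$. Given $(\Sigma,X^\tau)$, the rows of $X-X^\tau\mathbf A$ are i.i.d. $\mathsf N(0,\tau\mathbf A)$. Hence
$$\mathbb E[X\mid X^\tau]=X^\tau\widehat A_1,\qquad \mathbb E[XX^\top/p\mid X^\tau]=\kappa_nI+X^\tau\widehat A_2(X^\tau)^\top/p .$$

Work in the eigenbasis of $\widehat\Sigma=(X^\tau)^\top X^\tau/n$. The posterior of $O$ has density proportional to $\exp(-\frac n2\operatorname{tr}\widehat\Sigma\Omega)$, where $\Omega=(\Sigma+\tau I)^{-1}$. The posterior of $\Sigma$ is invariant under sign changes of the basis vectors. So $\widehat A_j$ is diagonal, with entries $d_{j,i}\in[0,1]$.

By a Schur complement, the two quantities in the lemma are the expectations of their claimed limits after the following substitutions: $(\delta,\kappa)$ becomes $(n/p,\kappa_n)$, and the law of $(\Lambda,a_1,a_2)$ becomes the empirical law of $(\lambda_i,d_{1,i},d_{2,i})$. It remains to prove that this empirical law converges, with a limit continuous in $\tau$.

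Fix $j$ and write $d_i=d_{j,i}$. Integration by parts along rotations of the $(i,k)$ plane gives
$$d_k-d_i=n(\lambda_i-\lambda_k)\,\mathbb E[(\mathbf A^j)_{ik}\Omega_{ik}\mid X^\tau].$$
Thus $d_i=d_k$ when $\lambda_i=\lambda_k$. By Cauchy–Schwarz,
$$\sum_{\lambda_i\ne\lambda_k}\frac{|d_i-d_k|}{|\lambda_i-\lambda_k|}\le Cp^2 .\tag{13}$$

Partition the line by the grid $\frac13+2^{-l}\mathbb Z$. No grid point is an atom of $\Lambda$, whose law has a density away from zero (Silverstein and Choi, 1995). Let $d_i^{(l)}$ be the average of $d_k$ over the eigenvalues in the cell of $\lambda_i$. Put $e_l=p^{-1}\sum_i(d_i-d_i^{(l)})^2$, which is nonincreasing in $l$.

The cells containing at most $\eta p2^{-l}$ eigenvalues contribute at most $C\eta$ to $e_l$. Therefore
$$e_l\le C\eta+\frac{2^l}{\eta p^2}\sum_{|\lambda_i-\lambda_k|\le2^{-l}}|d_i-d_k| .$$
Summing over $l\le J$ and using (13) gives $Je_J\le C\eta J+C/\eta$. So $e_J\le CJ^{-1/2}$, uniformly in $n$ and locally uniformly in $\tau$.

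For fixed $J$, the Ledoit–Péché theorem shows that the averages over cells of positive limiting mass converge to the conditional expectation of $A^j$ given the cell of $\Lambda$. The law of $(\Lambda,S)$ is weakly continuous in $\tau$, because $\widehat\Sigma$ is locally Lipschitz in $\sqrt\tau$ in operator norm, uniformly in $n$. Letting $J\to\infty$ proves both convergence and continuity. ∎

## Appendix B. Gaussian approximation

### B.1 Proof of Lemma 2

Suppose that $y_i$ is independent of $\mathcal A$ given $u_i$. Jensen's inequality and $\log\rho'(t)\ge-\log2-|t|$ give
$$\big|\operatorname{logit}\mathbb P(y_i=1\mid\mathcal A)\big|\le\log2+\mathbb E[|u_i|\mid\mathcal A].\tag{14}$$

**(a)** Let $\Delta=\xi'-\xi$, and generate $\mathcal O$ from $\xi+x\Delta$ for $x\in[0,1]$. Differentiate the mutual information in $x$. The Gaussian coordinates contribute $\mathbb E\langle H\Delta,\mathbb E[g\mid\mathcal O]\rangle$. Label $i$ contributes
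$$\beta\,\mathbb E\big[\Delta_i\,\rho''(u_i)\,(u_i-\operatorname{logit}\pi_i)\big].$$
Here $u_i$ is the interpolated predictor, $\Delta_i$ is its increment, and $\pi_i$ is the probability of $y_i=1$ given the other observations. Apply (14) and Cauchy–Schwarz, and integrate over $x$.

**(b)** Let $\Gamma$ be the covariance of $Q$. The negative log-likelihood has Hessian between $0$ and $2I$. By Cramér–Rao and Brascamp–Lieb, the posterior covariance lies between $\Gamma(I+2\Gamma)^{-1}$ and $\Gamma$. The I-MMSE identities give the claims.

**(c)** By concavity in $r$ and parts (a) and (b),
$$\mathcal R(P)\ge\frac{2n}{ph}\big[\mathcal I(P;1,0,h)-\mathcal I(P;1,0,0)\big]\ge\mathcal R(Q)-Ch-C\sqrt\eta/h .$$
Take $h=\min(\eta^{1/4},1)$.

For the upper bound, the labels enter the posterior through the tilt $\exp(\langle y,u\rangle/2)$. By Brascamp–Lieb, the posterior mean under $Q$ is therefore $C$-Lipschitz in $y\in[-1,1]^n$. An optimal coupling of $P$ and $Q$ extends to the labels with $\mathbb E\|y-y'\|^2\le Cn\sqrt\eta$. The risks of this estimator under the two laws thus differ by at most $C\eta^{1/4}$. ∎

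### B.2 Proof of Lemma 3

**(a)** We have $\Gamma_{\mathcal F}=\mathbb E[\Gamma_{\mathcal G}\mid\mathcal F]$. The function $\Gamma\mapsto\log\det(I+H\Gamma H)$ is concave. For $H=I$, it is strongly concave in Frobenius norm on positive semidefinite matrices of bounded operator norm. Both claims follow.

**(b)** Fix $\eta$ and a sequence $\mathcal W$ with $I(X;\mathcal W\mid\mathcal F)=o(np)$. We show that $\mathcal N=\mathcal N_\eta$ helps to estimate $\Gamma=\Gamma(X)$ at least as much as $\mathcal W$ does.

Generate $\mathcal N$ from independent Gaussian matrices $G',G''$, obtaining its mask $M'$ by thresholding $G''$. Put
$$\widetilde X=\eta^{-3/2}M'\odot(\sqrt\eta\,X+G'),\qquad \widetilde\Gamma=\Gamma(\widetilde X)-\big((\eta^{-1}-1)R^2+\eta^{-2}\big)\operatorname{diag}(0,I_n).$$
Given $X$, the entries of $\widetilde X$ are independent and unbiased for those of $X$. The normalized squared row norms of $X$ concentrate at $R^2$, so $\mathbb E\|\mathbb E[\widetilde\Gamma\mid X]-\Gamma\|_F^2=o(n)$.

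Draw $\mathcal W'$ from the law of $\mathcal W$ given $(\mathcal F,\mathcal N)$, using fresh randomness. Let $\Gamma_1=\Gamma_{\mathcal F,\mathcal W}$, and let $\Gamma_1'$ be the same function evaluated at $(\mathcal F,\mathcal W')$. Then $(\Gamma_1,\widetilde\Gamma)$ and $(\Gamma_1',\widetilde\Gamma)$ have the same law. By data processing,
$$I(\mathcal W';G',G''\mid X,\mathcal F)\le I(\mathcal W';\mathcal N\mid\mathcal F)=I(\mathcal W;\mathcal N\mid\mathcal F)=o(np).$$

Talagrand's transport inequality couples $(G',G'')$, at expected squared distance $o(np)$, to a standard Gaussian pair independent of $(X,\mathcal F,\mathcal W')$. The two masks differ in $o(np)$ entries on average. By bounded fourth moments, the two versions of $\widetilde X$ are at expected squared distance $o(np)$. The second version $\widetilde\Gamma^*$ of $\widetilde\Gamma$ therefore satisfies $\mathbb E\|\widetilde\Gamma-\widetilde\Gamma^*\|_F^2=o(n)$.

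Up to errors $o(n)$, we obtain
$$\mathbb E\langle\Gamma_1',\Gamma\rangle\simeq\mathbb E\langle\Gamma_1',\widetilde\Gamma^*\rangle\simeq\mathbb E\langle\Gamma_1',\widetilde\Gamma\rangle=\mathbb E\langle\Gamma_1,\widetilde\Gamma\rangle\simeq\mathbb E\langle\Gamma_1,\Gamma\rangle .$$
Thus $\Gamma_1'$, a randomized estimator based on $(\mathcal F,\mathcal N)$, has the same squared error as $\Gamma_1$ up to $o(n)$. By orthogonality,
$$\mathbb E\|\Gamma_{\mathcal F,\mathcal W}-\Gamma_{\mathcal F}\|_F^2\le\mathbb E\|\Gamma_{\mathcal F,\mathcal N}-\Gamma_{\mathcal F}\|_F^2+o(n).$$
Apply (a) and let $\eta\downarrow0$.

**(c)** Fix $\eta>0$. Put $\xi_1=\xi+\sqrt\eta\,g_1$ and $\xi_2=\xi_1+\sqrt\eta\,g_2$. The vector $\xi_1$ carries $O(n)$ nats about $X$. By stability,
$$\Delta=\mathbb E[\Gamma\mid\mathcal F,\mathcal W,\xi_1]-\Gamma_{\mathcal F}\quad\text{satisfies}\quad\mathbb E\|\Delta\|_F^2=o(n).$$

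Condition on $(\mathcal F,\mathcal W)$. Let $f$ be the density of $\xi_2$, and put $\Gamma_\eta=\Gamma_{\mathcal F}+2\eta I$. For a test vector field $\phi$, integrate by parts first given $X$, and then in $g_2$:
$$\mathbb E\langle\xi_2+\Gamma_\eta\nabla\log f(\xi_2),\phi(\xi_2)\rangle=\mathbb E\langle\Delta,\nabla\phi(\xi_2)\rangle=\eta^{-1/2}\,\mathbb E\langle\Delta g_2,\phi(\xi_2)\rangle .$$
Hence $\mathbb E\|\xi_2+\Gamma_\eta\nabla\log f(\xi_2)\|^2\le\eta^{-1}\mathbb E\|\Delta\|_F^2$. The Fisher information of $f$ relative to $\mathsf N(0,\Gamma_\eta)$ is therefore $o(n)$ on average.

The log-Sobolev and transport inequalities give $\mathbb E\,W_2^2(f,\mathsf N(0,\Gamma_\eta))=o(n)$. Removing the smoothing costs $O(\eta n)$. Let $\eta\downarrow0$. ∎

## Appendix C. The posterior of one entry: proof of Lemma 4

The idea is to give row $1$ many twins with the same observation pattern. Rotating the twins shows that they have nearly equal posterior variances, and the average of these variances concentrates.

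**Step 0: Reduction to concentration of the variance.** Let $k=\lceil\log^2n\rceil$, and fix a small $\eta>0$. Choose the perturbation at random:

- the SNR multiplier $\lambda$ is uniform on $[1,1+\eta]$;
- the increases of $\alpha$ and, in case (ii), of $\beta$ are uniform on $[\eta,2\eta]$;
- there are $\ell k$ appended rows, with $\ell$ uniform on $\{1,\dots,k\}$.

The appended rows are observed at SNR $\lambda\bar t$, where the constant $\bar t$ exceeds every unperturbed SNR by at least $2$.

Let $\mathcal D_\sigma$ add to $\mathcal D$ an observation of $z$ at SNR $\sigma\in[0,1]$, and put $v_\sigma=\operatorname{Var}(z\mid\mathcal D_\sigma)$. We will prove that $\operatorname{Var}(v_\sigma)\to0$ on average over the parameters, the perturbation and $\sigma$.

To see that this suffices, note that $\frac d{d\sigma}\mathbb Ev_\sigma=-(\mathbb Ev_\sigma)^2-\operatorname{Var}(v_\sigma)$ and $\mathbb Ev_0=w_n$. Comparison of differential equations gives
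$$0\le\frac{w_n}{1+\sigma w_n}-\mathbb Ev_\sigma\le\int_0^1\operatorname{Var}(v_{\sigma'})\,d\sigma' .$$
By I-MMSE, $\frac12\log(1+w_n)-I(z;z+g\mid\mathcal D)\to0$ on average. This difference is the expected KL divergence from $\operatorname{Law}(z+g\mid\mathcal D)$ to $\mathsf N(\mathbb E[z\mid\mathcal D],w_n+1)$. Dividing characteristic functions by that of $g$, and using bounded fourth moments, gives the $W_2$ statement on average. Finally, let $\eta\downarrow0$ slowly and select for each $n$ a perturbation that does at least as well as the average.

**Step 1: Pinning.** Let $\mathcal D^+$ add $k$ more appended rows to $\mathcal D_\sigma$, and put
$$\iota=\operatorname{mmse}(z\mid\mathcal D_\sigma)-\operatorname{mmse}(z\mid\mathcal D^+).$$
The sum over $\ell$ telescopes, so the average of $\iota$ is at most $C/k$.

**Step 2: Twin rows.** Let $\mathcal D'$ add to $\mathcal D_\sigma$ a further $k-1$ unlabeled rows. Each is observed with exactly the SNRs of row $1$, including the extra observation at SNR $\sigma$. Let $\mathbf z=(z_1,\dots,z_k)$ be the target entries of these rows, with $z_1=z$. Put $\mathbf V=\operatorname{Cov}(\mathbf z\mid\mathcal D')$ and $V=\operatorname{tr}\mathbf V/k$.

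The data $\mathcal D'$ are a degradation of $\mathcal D^+$. This remains true after adding observations of $z_2,\dots,z_k$ at SNR at most $1$. It follows that
$$\mathbb E\big|v_\sigma-\mathbb E[\mathbf V_{11}\mid\mathcal D_\sigma]\big|\le\iota .\tag{15}$$
Moreover, $\mathbf V_{12}$ is the covariance of $\mathbb E[z_1\mid\mathcal D',z_2+g]$ and $z_2+g$, given $\mathcal D'$. Cauchy–Schwarz gives $\mathbb E|\mathbf V_{12}|\le C\sqrt\iota$.

Given $(\Sigma,\Theta)$ and the masks, the $k$ twin rows and their noises are i.i.d. centered Gaussian vectors. Their joint law is invariant under rotations that mix the rows. Hence the law of $\mathbf V$ is invariant under orthogonal conjugation. A rotation by $\pi/4$ shows that $\mathbf V_{11}-\mathbf V_{22}$ has the law of $2\mathbf V_{12}$. Therefore
$$\mathbb E|\mathbf V_{11}-V|\le C\sqrt\iota .\tag{16}$$

**Step 3: An information density.** Let $\mathbf M$ collect the covariate mask and, in case (ii), the label mask. Put $\mathfrak m(\mathbf M)=\mathbb E[v_\sigma\mid\mathbf M]$. Fix $h\in(0,1]$ and define
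$$\mathbf o'=\sqrt h\,\mathbf z+g',\qquad \mathfrak i=\log\frac{p(\mathbf o'\mid\mathbf z)}{p(\mathbf o'\mid\mathcal D')}.$$

The Gaussian capacity bound gives $\mathbb E[\mathfrak i\mid\mathcal D']\le hkV/2$. In the other direction, I-MMSE and the symmetry of the twins give
$$\mathbb E[\mathfrak i\mid\mathbf M]\ge\frac{hk}2\Big(\mathbb E\big[\operatorname{Var}(z\mid\mathcal D^+)\mid\mathbf M\big]-Ch\Big).$$
Here we used that an extra observation of $z$ at SNR $h$ lowers its mmse by at most $h\,\mathbb Ez^4$.

Since $\mathbb EV\le\mathbb E\mathfrak m$, the two bounds imply
$$\mathbb E|V-\mathfrak m|\le2\,\mathbb E(\mathfrak m-V)_+\le2\iota+Ch+\frac4{hk}\sqrt{\mathbb E\operatorname{Var}(\mathfrak i\mid\mathbf M)} .\tag{17}$$

**Step 4: Concentration given the masks.** We show that the average of $\mathbb E\operatorname{Var}(\mathfrak i\mid\mathbf M)$ is at most $C_\eta k\log n$.

The term $\log p(\mathbf o'\mid\mathbf z)$ has variance $k/2$. Consider $f=\log p(\mathbf o'\mid\mathcal D')$ as a function of all Gaussian observations and the observed labels. Let $\Delta_if$ be its difference between $y_i=1$ and $y_i=-1$.

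Write the covariates as $G_0D^{1/2}O^\top$, with $G_0$ standard Gaussian. The variables $G_0$, $\Theta$, the noises and $\sqrt p\,O$ satisfy a Poincaré inequality with bounded constant. The map from these variables to the Gaussian observations and to $u$ has a Jacobian of bounded operator norm. Apply Efron–Stein to the labels given these variables, and then apply Poincaré to the conditional mean. Each label has conditional Bernoulli variance $\rho''(u_i)$, and its probability has derivative $\rho''(u_i)$ in $u_i$. We obtain
$$\mathbb E\operatorname{Var}(f\mid\mathbf M)\le C\,\mathbb E\|\nabla f\|^2+C\,\mathbb E\sum_{i\text{ labeled}}\rho''(u_i)(\Delta_if)^2+o(1).\tag{18}$$

*Gaussian coordinates.* By Tweedie's formula, the $2k$ coordinates observed at SNR $\sigma$ or $h$ contribute at most $Ck$. The remaining coordinates have the form $\mathbf o=\sqrt\lambda\,\mathbf s+\text{noise}$, where $\mathbf s$ does not depend on $\lambda$. The same formula gives
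$$\nabla_{\mathbf o}f=\sqrt\lambda\,\big(\mathbb E[\mathbf s\mid\mathcal D',\mathbf o']-\mathbb E[\mathbf s\mid\mathcal D']\big).$$
By I-MMSE, $\mathbb E\|\nabla_{\mathbf o}f\|^2=2\lambda\,\partial_\lambda I(\mathbf o';\mathcal D')$. Since $0\le I(\mathbf o';\mathcal D')\le Ck$, its average over $\lambda$ is at most $Ck/\eta$.

*Labels.* Let $\pi_i$ be the probability of $y_i=1$ given $\mathcal D'$ without $y_i$. Let $\pi_i'$ be the same probability given also $\mathbf o'$. Bayes' rule gives $\Delta_if=\operatorname{logit}\pi_i'-\operatorname{logit}\pi_i$. By Jensen's inequality, we may replace $\rho''(u_i)$ in (18) by $\pi_i'(1-\pi_i')$.

Taylor's formula and $\rho''(x+t)\ge\rho''(x)e^{-|t|}$ yield
$$\pi_i'(1-\pi_i')(\Delta_if)^2\le(2+|\Delta_if|)\operatorname{KL}(\pi_i'\|\pi_i).$$
The variables $u_i$ are sub-exponential. By (14), $\max_i|\Delta_if|\le C\log n$ outside an event of probability $n^{-10}$, whose contribution is negligible. Finally,
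$$\sum_{i\ge2}\mathbb E\operatorname{KL}(\pi_i'\|\pi_i)=\partial_\beta I(\mathbf o';\mathcal D'),$$
whose average over the perturbation of $\beta$ is at most $Ck/\eta$. This proves the claim of Step 4.

**Step 5: Concentration over the masks.** The function $\mathfrak m$ is bounded. It is nonincreasing in each mask bit, because $t_0\le t_1$. It is invariant under permutations of rows $2,\dots,n$ and of columns $2,\dots,p$ of $X$, and of all columns in case (ii). Every random bit therefore lies in an orbit of size at least $\min(n,p)-1$.

Let $\Delta_e\mathfrak m$ be the discrete derivative in bit $e$, and put $\mathcal J=\sum_e\|\Delta_e\mathfrak m\|_{L^1}$. By Russo's formula, $\mathcal J=-(\partial_\alpha+\partial_\beta)\mathbb E\mathfrak m$, with the second derivative term absent in case (i). Its average over the perturbation is at most $C/\eta$. By symmetry, $\|\Delta_e\mathfrak m\|_{L^1}\le C\mathcal J/n$.

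For independent bits with means in $[\eta,1-\eta]$, Talagrand's inequality (Talagrand, 1994; Cordero-Erausquin and Ledoux, 2012) states that
$$\operatorname{Var}\mathfrak m\le C_\eta\sum_e\frac{\|\Delta_e\mathfrak m\|_{L^2}^2}{1+\log(\|\Delta_e\mathfrak m\|_{L^2}/\|\Delta_e\mathfrak m\|_{L^1})}.$$
We have $\|\Delta_e\mathfrak m\|_{L^2}^2\le C\|\Delta_e\mathfrak m\|_{L^1}$. If $\mathcal J\le\sqrt n$, the inequality therefore gives $\operatorname{Var}\mathfrak m\le C_\eta\mathcal J/\log n$. If $\mathcal J>\sqrt n$, the same bound holds because $\mathfrak m$ is bounded. So $\operatorname{Var}\mathfrak m\to0$ on average.

**Putting the pieces together.** Combine (15)–(17) with Steps 1, 4 and 5, and recall that $k\ge\log^2n$. Letting $n\to\infty$ and then $h\downarrow0$ shows that $\mathbb E|v_\sigma-\mathbb Ev_\sigma|\to0$ on average. The moments of $v_\sigma$ are bounded, so $\operatorname{Var}(v_\sigma)\to0$ on average, as required in Step 0. ∎
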